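\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{\mathsf C}

\begin{document}
\title{Optimal speed of the mixing zone\\ in gravitational fingering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest speed of miscible gravitational fingers in the two-dimensional incompressible porous medium (IPM) equation with diffusion. Menon and Otto bounded this speed by $2$ in an averaged sense, and by $1$ pointwise in the reduced transverse flow equilibrium (TFE) model. The loss of the factor two is known as diffusive slowdown, and it has been suggested that the true bound is smaller still. We prove a pointwise estimate for the full Darcy law, uniform in the P\'eclet number, with any speed larger than $2$. We show that $2$ is optimal: at small positive diffusivity there are solutions, starting from an arbitrarily thin layer, whose fingers move almost twice as fast as the TFE bound allows. Thus diffusive slowdown fails as an a priori estimate for IPM. For the TFE model we find explicit two-dimensional propagating terraces and prove that the speed $1$ is optimal.
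\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General context}

Two miscible liquids of different densities in a porous medium are described by the IPM equation
\begin{equation}\label{ipm}
\partial_tc+u\cdot\nabla c=\nu\Delta c,\qquad \dv u=0,\qquad u=-\nabla p-(0,c).
\end{equation}
The unknowns are the concentration $c(t,x,y)\in[-1,1]$, the velocity $u=(u^x,u^y)$ and the pressure $p$. The domain is a vertical strip of width $L$, so that $L/\nu$ is the P\'eclet number. If the initial state is close to $\sign y$, the heavy liquid lies on top, and the liquids penetrate each other in fingers. The basic quantitative problem is to bound the width $h(t)$ of the resulting mixing zone.

For $\nu=0$ the relevant speed is $2$. A Saffman--Taylor finger \cite{ST} occupying a fraction $\theta$ of the strip moves with speed $2(1-\theta)$. Otto's relaxation \cite{O99} gives $h(t)=4t$, and the weak solutions of Sz\'ekelyhidi \cite{Sz} realize every smaller rate. See \cite{O97} for an optimal bound in immiscible viscous fingering.

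For $\nu>0$, experiments and simulations give $h(t)\sim\alpha t$ with $\alpha$ between $1.34$ and $2$; see \cite{W} and the references in \cite{PTE}. Menon and Otto \cite{MO,MO2} obtained two rigorous results. For \eqref{ipm} they proved bounds on the potential energy and the mixing entropy which correspond to $h(t)\le4t$. They also studied Wooding's TFE model \cite{W}, in which Darcy's law is replaced by
\begin{equation}\label{tfe}
u^y=\bar c-c,
\end{equation}
where the bar denotes the average in $x$. For this model the maximum principle gives a pointwise estimate, which amounts to
\begin{equation}\label{mo}
h(t)\le 2t .
\end{equation}
They called the gain of the factor two \emph{diffusive slowdown}.

Petrova, Tikhomirov and Efendiev \cite{PTE} discretized both models to two vertical tubes. They found a propagating terrace, that is, two traveling waves separated by an intermediate state, with $h(t)\approx t/2$. On this basis they suggested that \eqref{mo} could be improved. A conditional improvement for viscous fingers is proved in \cite{B+}. Sharp bounds for the mixing zone are posed as a challenge by Kalinin, Menon and Wu \cite{KMW}, and vanishing diffusion is mentioned in \cite{CFG} as a possible selection principle for the unstable interface. To our knowledge, three questions have remained open.
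\begin{itemize}
\item[(Q1)] Does the full model \eqref{ipm} satisfy a pointwise linear bound on the mixing zone, uniformly in the P\'eclet number?
\item[(Q2)] Does it satisfy \eqref{mo}, or any other bound better than $4t$?
\item[(Q3)] Can \eqref{mo} be improved for the TFE model?
\end{itemize}

\subsection{Informal description of the main results}

The answers are yes, no and no.

Theorem~\ref{thm:upper} states that the mixing zone of \eqref{ipm} spreads at a speed bounded by an absolute constant, up to tails of width $\nu$. On distances large compared with $L$, each edge has speed at most $2$. The difficulty is that there is no comparison principle, and $u$ is not bounded uniformly in $\nu$.

Theorems~\ref{thm:ipm} and~\ref{thm:tfe} show that the speed $2$ for IPM and the speed $1$ for TFE are optimal. For every $\theta\in(0,1)$ we construct solutions with positive diffusivity whose average $\bar c$ is close to the terrace $-1\to1-2\theta\to1$. The two fronts have speeds
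\[
-2\theta,\ \ 2(1-\theta)\quad\text{for IPM},\qquad\qquad -\theta,\ \ 1-\theta\quad\text{for TFE}.
\]
The IPM fingers consist of almost pure liquid. The TFE fingers contain all intermediate concentrations, distributed according to a Beta law. This law has half the variance of the unmixed state, so it carries half the flux. The slowdown by intermediate concentration proposed in \cite{PTE} therefore occurs in the two-dimensional TFE model, but Darcy's law does not enforce it.

These results concern the worst case over the initial data. They do not predict the rate produced by random perturbations; see Section~\ref{sec:disc}.

Section~\ref{sec:state} contains the statements and the scheme of the proofs. Section~\ref{sec:tfe} treats the TFE model and Section~\ref{sec:ipm} the IPM model. Section~\ref{sec:disc} lists what remains open.

\section{Problem statement and main results}\label{sec:state}

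Let $\mathcal A(y_0)$ be the set of measurable $c_0$ such that $|c_0|\le1$ and $c_0=\sign y$ for $|y|\ge y_0$. The edges and the width of the mixing zone are
\[
y_+(t)=\operatorname*{ess\,sup}_{\{c(t)\le0\}}y,\qquad y_-(t)=\operatorname*{ess\,inf}_{\{c(t)\ge0\}}y,\qquad h=y_+-y_- .
\]
For $\theta\in(0,1)$ define the terrace profile
\[
\Theta_\theta(\xi)=\begin{cases}-1,&\xi<-\theta,\\ 1-2\theta,&-\theta<\xi<1-\theta,\\ 1,&\xi>1-\theta.\end{cases}
\]
We fix a smooth, odd, nondecreasing function $\varphi$ with $\varphi(y)=\sign y$ for $|y|\ge1$. Both models are invariant under $c\mapsto-c(t,x,-y)$ and under a common dilation of $t,x,y,L,\nu$.

\subsection{IPM model: definition and main theorems}

We consider \eqref{ipm} with period $L$ in $x$ and no flow at infinity. Thus
\[
u=\nabla^\perp\psi=(-\psi_y,\psi_x),\qquad \Delta\psi=-c_x .
\]
For $\nu>0$ and $c_0\in\mathcal A(y_0)$, standard parabolic theory gives a unique global solution. It is smooth for $t>0$ and satisfies $|c|\le1$. The difference $c-\sign y$ decays faster than any exponential as $|y|\to\infty$, locally uniformly in $t\ge0$.

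\begin{theorem}\label{thm:upper}
Let $L,\nu,y_0>0$, and let $c$ solve \eqref{ipm} with $c_0\in\mathcal A(y_0)$.
\begin{itemize}
\item[A)] There is an absolute constant $C$ such that
\[
|c(t,x,y)-\sign y|\le C\exp\Big(-\frac{|y|-C(y_0+t)}{6\nu}\Big).
\]
\item[B)] For every $\eps>0$ there is $C_\eps$, depending only on $\eps$, such that
\[
|c(t,x,y)-\sign y|\le C_\eps\exp\Big(-\frac{|y|-y_0-(2+\eps)t-C_\eps L}{C_\eps\nu}\Big).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:ipm}
Let $T>0$ and $\eps\in(0,1)$.
\begin{itemize}
\item[A)] For all $L>0$ and $\theta\in(0,1)$ there are $\nu_0>0$ and a smooth $c_0\in\mathcal A(\eps)$, nondecreasing in $y$, with the following property. For all $\nu\in(0,\nu_0)$ and $t\in(0,T]$ the solution of \eqref{ipm} satisfies
\begin{gather*}
y_+(t)\ge2(1-\theta)t,\qquad y_-(t)\le-2\theta t,\\
\int_\R\Big(\big|\bar c-\Theta_\theta(\tfrac{y}{2t})\big|+\overline{1-|c|}\Big)dy\le\eps .
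\end{gather*}
\item[B)] For all sufficiently large $L$ there are $\nu_0>0$ and $c_0\in\mathcal A(\eps)$ such that $h(t)\ge(4-\eps)t$ for all $\nu\in(0,\nu_0)$ and $t\in(0,T]$.
\end{itemize}
\end{theorem}

Taking $T=1$ and small $\eps,\nu$, and in part A also small $L,\theta$, we obtain the following.

\begin{corollary}
An estimate $y_+(t)\le vt+C_v(y_0+L+\nu)$ for all solutions of \eqref{ipm} with $\nu>0$ and $c_0\in\mathcal A(y_0)$ is true for every $v>2$ and false for every $v<2$. An estimate $h(t)\le\alpha t+C(y_0+\nu)$ is false for every $\alpha<4$.
\end{corollary}

\subsection{TFE model: definition and main theorem}

We take $\nu=1$ and no-flux walls, and we rescale $x$ to $[0,1]$. The model reads
\begin{equation}\label{tfe1}
\partial_tc+u\cdot\nabla c=c_{yy}+L^{-2}c_{xx},\qquad u^y=\bar c-c,\qquad u^x=\int_0^x\partial_y(c-\bar c)\,dx',
\end{equation}
with $c_x=0$ at $x=0,1$. Even reflection gives periodic solutions. By a solution we mean a weak solution with $|c|\le1$, $c-\varphi\in L^\infty_tL^2$ and $\nabla c\in L^2_tL^2$ on bounded time intervals. Such solutions are obtained by regularizing $u$ and passing to the limit in the energy estimate. Since $\partial_tc\in L^2_t(H^1)^*$, the usual energy identities hold for them. In our notation, the estimate of \cite{MO} is $\pm y_\pm(t)\le y_0+t$ for every $L$.

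\begin{theorem}\label{thm:tfe}
Let $\theta\in(0,1)$ and $\eps>0$. There are $y_0,C>0$ such that, for every $T>0$ and all sufficiently large $L$, the following holds for \eqref{tfe1} and $t\in(0,T]$.
\begin{itemize}
\item[A)] For some $c_0\in\mathcal A(y_0)$, every solution satisfies $\int_{-2t}^{2t}|\bar c-\Theta_\theta(y/t)|\,dy\le\eps t+C$.
\item[B)] For some $c_0\in\mathcal A(y_0)$, every solution satisfies $h(t)\ge(2-\eps)t$.
\end{itemize}
\end{theorem}

\subsection{Scheme of proof of the main theorems}

\subsubsection{TFE model}

\emph{Step I. Exact reduction.} For $L=\infty$, equation \eqref{tfe1} contains a system of two one-dimensional equations with explicit traveling waves.

\emph{Step II. Propagating terrace.} This system has a comparison principle, which controls its solutions for all times. An $L^2$ estimate then passes to finite $L$.

\subsubsection{IPM model}

\emph{Step I. Upper bound.} We estimate the exponential moments of $1-c$ simultaneously for all rates up to order $1/\nu$. The short-range part of the velocity is bounded in $L^2$ and contributes the speed $2$. The intermediate range is controlled by products of lower moments. Moment methods of a similar kind are used for vorticity confinement \cite{ISG}.

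\emph{Step II. Two counter-propagating fingers.} We call $F(t,x)$ a \emph{Muskat solution} if $c=\sign(y-F)$ solves \eqref{ipm} with $\nu=0$, that is, if $F_t=\partial_x[\psi(t,x,F)]$.

\begin{theorem}\label{thm:muskat}
Let $\theta\in(0,1)$ and $M>1$. For all large $t_0$ there is a smooth $2\pi$-periodic Muskat solution on $[t_0,Mt_0]$ such that
\[
|\max F-2(1-\theta)t|+|\min F+2\theta t|\le1,\qquad \int_{-\pi}^\pi|F-F_\theta|\,dx\le C_\theta .
\]
Here $F_\theta=2(1-\theta)t$ for $|x|<\pi\theta$, and $F_\theta=-2\theta t$ otherwise.
\end{theorem}

For $\theta=1/2$ there is an explicit solution of this kind \cite{JS,H}, but its tips have speed $1$. In general we glue two Saffman--Taylor fingers and solve backward in time, as in constructions of multi-solitons going back to \cite{M}. The main point is an energy that is almost monotone because of a Rellich identity.

\emph{Step III. Smoothing of the interface.}

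\begin{theorem}\label{thm:smooth}
Let $F$ be a smooth periodic Muskat solution on $[0,T]$, and let $d>0$. There is a smooth solution of \eqref{ipm} with $\nu=0$ on $[0,T]$ which is nondecreasing in $y$ and equals $\sign(y-F)$ for $|y-F|\ge d$.
\end{theorem}

We use the level sets of $c$ as coordinates, as in \cite{CFG,BCSW}, and differentiate only along them, in the spirit of \cite{Ch}. A related result for two nearby interfaces with small analytic data is proved in \cite{CZ}.

\emph{Step IV. Propagating terrace.} Smooth inviscid solutions persist under small diffusion. After rescaling, this gives Theorem~\ref{thm:ipm}.

For $\nu=0$, the map $c\mapsto-c(-t,x,y)$ preserves \eqref{ipm} and puts the heavy liquid below. We use two known facts.
\begin{itemize}
\item[(F1)] With the heavy liquid below, a smooth periodic graph generates a unique smooth evolution of the interface. It continues as long as its $H^2$ norm stays bounded \cite{CG}, \cite[Theorem 1.1]{MM}.
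\item[(F2)] For $\nu=0$, smooth data generate a unique smooth solution of \eqref{ipm}. It continues as long as $\nabla c$ stays bounded \cite{CGO}. The proof uses only the $H^k$ energy estimate for $\nabla c$ and the logarithmic Sobolev bound for $\nabla u$. It applies on the cylinder when $\nabla c_0$ has compact support.
\end{itemize}

\section{Analysis of the TFE model}\label{sec:tfe}

\subsection{Traveling wave solutions}

Let $g:[0,1]\to[0,1]$ be the inverse of the Beta distribution function
\[
z\mapsto\frac{\sin\pi\theta}{\pi}\int_0^z\zeta^{\theta-1}(1-\zeta)^{-\theta}\,d\zeta .
\]
Consider the system
\begin{equation}\label{tubes}
\begin{aligned}
\mathcal L_1(c_1,c_2)&:=\partial_tc_1+(1-\theta)(c_2-c_1)\partial_yc_1-\partial_{yy}c_1=0,\\
\mathcal L_2(c_1,c_2)&:=\partial_tc_2-\theta(c_2-c_1)\partial_yc_2-\partial_{yy}c_2=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:exact}
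If $(c_1,c_2)$ solves \eqref{tubes}, then $c^*=g(x)c_1+(1-g(x))c_2$ solves \eqref{tfe1} with $L=\infty$, and $\bar c^*=\theta c_1+(1-\theta)c_2$.
\end{lemma}

\begin{proof}
We have $g\in C^1[0,1]$. The function $G=\frac{\sin\pi\theta}{\pi}g^\theta(1-g)^{1-\theta}$ vanishes at $x=0,1$ and satisfies $G'=\theta-g$ and $Gg'=g(1-g)$. In particular $\bar g=\theta$. With $a=c_2-c_1$, the velocity is $u^x=Ga_y$, $u^y=(g-\theta)a$. Hence
\begin{align*}
u\cdot\nabla c^*&=-g(1-g)aa_y+(g-\theta)a(\partial_yc_2-ga_y)\\
&=g(1-\theta)a\,\partial_yc_1-(1-g)\theta a\,\partial_yc_2 .\qedhere
\end{align*}
\end{proof}

For $\theta=1/2$ the function $g-\frac12$ is a single Fourier mode, and \eqref{tubes} is close to Wooding's averaged equations \cite{W}.

Put $T_1(\xi)=\tanh\frac{(1-\theta)\xi}2$ and $T_2(\xi)=\tanh\frac{\theta\xi}2$. The pairs
\[
\big(-1,\;T_2(y+\theta t)\big)\qquad\text{and}\qquad\big(T_1(y-(1-\theta)t),\;1\big)
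\]
solve \eqref{tubes}. By Lemma~\ref{lem:exact}, they form an exact two-dimensional terrace $-1\to1-2g(x)\to1$.

\subsection{Formation of the propagating terrace}

Each component of \eqref{tubes} obeys the maximum principle, so smooth bounded data give global smooth solutions.

\begin{lemma}\label{lem:barrier}
For $\delta\in(0,1/8)$ and all large $D$, the solution of \eqref{tubes} with data $c_1=\varphi(y-2D)$, $c_2=\varphi(y+2D)$ satisfies, for all $t\ge0$,
\begin{align*}
T_1\big(y-3D-(1+2\delta)(1-\theta)t\big)-\delta&\le c_1\le T_1\big(y-D-(1-2\delta)(1-\theta)t\big)+\delta,\\
T_2\big(y+D+(1-2\delta)\theta t\big)-\delta&\le c_2\le T_2\big(y+3D+(1+2\delta)\theta t\big)+\delta .
\end{align*}
The upper bound for $c_1$ also holds if $\theta=0$ and $c_2(0)=\varphi$.
\end{lemma}

\begin{proof}
Suppose that $S_1,S_2$ increase in $y$ and $\mathcal L_1(S)\ge0\ge\mathcal L_2(S)$. Then $d_1=c_1-S_1$ and $d_2=S_2-c_2$ satisfy
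\begin{align*}
(\partial_t+(1-\theta)a\partial_y-\partial_{yy})d_1&\le(1-\theta)(d_1+d_2)\partial_yS_1,\\
(\partial_t-\theta a\partial_y-\partial_{yy})d_2&\le\theta(d_1+d_2)\partial_yS_2 .
\end{align*}
This system is cooperative, so the inequalities $d_1,d_2\le0$ are preserved. The same holds with all inequalities reversed.

Take $S_1=T_1(y-Y_1)+\beta(t)$ and $S_2=T_2(y-Y_2)-\beta(t)$, where $\dot Y_1=(1-\theta)(1-2\beta_*)$ and $\dot Y_2=-\theta(1-2\beta_*)$. Then
\begin{align*}
\mathcal L_1(S)&=\dot\beta+(1-\theta)T_1'\,[2(\beta_*-\beta)-(1-T_2)],\\
-\mathcal L_2(S)&=\dot\beta+\theta T_2'\,[2(\beta_*-\beta)-(1+T_1)] .
\end{align*}
The choice $\beta=\beta_*=-\delta$, $Y_1(0)=-Y_2(0)=3D$ gives the two bounds containing $3D$.

For the other two bounds take $\beta_*=\delta$, $Y_1(0)=-Y_2(0)=D$, $\beta(0)=\delta/2$ and
\[
\dot\beta=4e^{-\min(\theta,1-\theta)(Y_1-Y_2)}\ge(1+T_1)(1-T_2).
\]
For large $D$ we have $\beta\le\delta$ at all times. Since $T_1'\le1+T_1$ and $T_2'\le1-T_2$, both expressions above are nonnegative. In both cases the initial ordering holds for large $D$.

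If $\theta=0$, then $c_2$ solves the heat equation, so $1-c_2\le2e^{(1-y)/4+t/16}$. We apply scalar comparison to $c_1$, with $c_2$ in place of $S_2$ and with the integrable rate $\dot\beta=4e^{(1-Y_1)/4+t/16}$.
\end{proof}

\subsection{Strips of finite width}

\begin{lemma}\label{lem:tfestab}
Let $c^*$ be Lipschitz and solve \eqref{tfe1} for $L=\infty$ with a residual $\mathcal R$. Let $c$ solve \eqref{tfe1} with the same initial data. Then, on $[0,T]$,
\[
\|c-c^*\|_{L^\infty_tL^2}\le C\big(L^{-1}\|c^*_x\|_{L^2_tL^2}+\|\mathcal R\|_{L^2_tL^2}\big),
\]
where $C$ depends only on $T$ and $\|c^*_y\|_\infty+\|x(1-x)c^*_x\|_\infty$.
\end{lemma}

\begin{proof}
Let $\rho=c-c^*$, and let $u'$ be the difference of the velocities. Then
\[
\frac12\frac d{dt}\|\rho\|_2^2+\|\rho_y\|_2^2\le-\int\rho\,(u'\cdot\nabla c^*+\mathcal R)+\frac{\|c_x^*\|_2^2}{4L^2}.
\]
We have $\|u'^y\|_2\le\|\rho\|_2$. Since $u'^x$ vanishes on both walls, Hardy's inequality gives $\|u'^x/(x(1-x))\|_2\le C\|\rho_y\|_2$. The inequalities of Young and Gronwall finish the proof.
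\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tfe}]
Part A follows from Lemmas~\ref{lem:exact}--\ref{lem:tfestab} with $\delta$ small, $y_0\ge2D+1$ and $\mathcal R=0$.

For part B we place a thin finger at each wall. Let $(c_1,c_2)$ be the solution with $\theta=0$ from Lemma~\ref{lem:barrier}. As $c_2$ is odd, $c_3(t,y)=-c_1(t,-y)$ solves the same equation as $c_1$. For small $\sigma>0$ put
\[
c^*=c_2+g_1a_1+g_3a_3,\qquad a_i=c_i-c_2,\qquad g_1=e^{-x/\sigma},\quad g_3=e^{-(1-x)/\sigma}.
\]
At $t=0$ we have $c_1\le c^*\le c_3$, so $c^*(0)\in\mathcal A(2D+1)$. For $x\le1/2$,
\[
u^y=-g_1a_1+O(\sigma),\quad u^x=\sigma(1-g_1)\partial_ya_1+O(\sigma x),\quad c_x^*=-g_1a_1/\sigma+O(\sigma),
\]
with errors that decay rapidly in $y$. Since $xg_1\le\sigma$, we get $u\cdot\nabla c^*=g_1(c_2-c_1)\partial_yc_1+O(\sigma)$. The half $x\ge1/2$ is symmetric. Hence $\|\mathcal R\|_{L^2_tL^2}\le C_T\sigma$. The constant in Lemma~\ref{lem:tfestab} does not depend on $\sigma$, so
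\[
\|c-c^*\|_2\le C_T\sigma+C_{T,\sigma}/L .
\]
Let $Y=D+(1-2\delta)t$. By Lemma~\ref{lem:barrier}, $c^*\le-1/2$ on $[0,\sigma/10]\times[Y-5,Y-4]$. If $c>0$ almost everywhere on this rectangle, then $\|c-c^*\|_2\ge\sqrt{\sigma/40}$. This is impossible if we first take $\sigma$ small and then $L$ large. Thus $y_+\ge Y-5\ge(1-2\delta)t$, and the same argument bounds $-y_-$.
\end{proof}

\section{Analysis of the IPM model}\label{sec:ipm}

\subsection{Upper bound}

We regard periodic functions as functions of $X=(x,y)\in\R^2$. Put $w=(1-c)/2\in[0,1]$. With the heat kernel $G_s$ and $\mathcal D=(\partial_{xy},-\partial_{xx})$, Darcy's law becomes
\begin{equation}\label{heat}
u=2\int_0^\infty\mathcal DG_s*w\,ds,\qquad |\mathcal DG_s(X)|\le Cs^{-2}e^{-|X|^2/8s}.
\end{equation}
Fix $\delta\in(0,1]$, and let $u_{\rm far}$ be the contribution of $s>\delta^2/4$. In this subsection $C$ and $C_1$ are absolute constants.

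\begin{proposition}\label{prop:mom}
Suppose that $\nu\le\delta/12$ and $|u_{\rm far}|\le U$ on $[0,T]$. Then, on $[0,T]$,
\[
w\le C_\delta(1+U)\,e^{-\delta(y-Y(t))/6\nu},\qquad Y(t)=y_0+C_\delta+(2+2U+C_1\delta)t .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: moments.} Let $\lambda_*=\delta/\nu$. For $\lambda\in[1,\lambda_*]$ put
\[
W=\frac{e^{\lambda y}}{\cosh\delta(x-x_0)},\qquad I(\lambda,t)=\sup_{x_0}\int_{\R^2}wW,\qquad B(\lambda,t)=\delta^3\lambda^{-4}e^{\lambda Y(t)} .
\]
We claim that $I<B$. This holds at $t=0$ if $C_\delta$ is large, because $I(\lambda,0)\le\pi\delta^{-1}e^{\lambda y_0}$. Since $I$ is continuous, it suffices to prove the claim up to a time until which $I\le B$ for all $\lambda\in[1,\lambda_*]$.

Let $s_1=\delta^2/\max(\lambda,2)^2$. Split $u-u_{\rm far}=u_{\rm near}+u_{\rm mid}$, where $u_{\rm near}=2K*w$ is the contribution of $s<s_1$. The symbol of $K$ has modulus at most $1$, and $|K(X)|\le C|X|^{-2}e^{-|X|^2/8s_1}$ for $X\ne0$. The difference $W^{1/2}(K*w)-K*(W^{1/2}w)$ is dominated by the convolution of $W^{1/2}w$ with $|K|(e^{\lambda|X|}-1)$. This kernel has $L^1$ norm at most $C\lambda\sqrt{s_1}\le C\delta$. Therefore
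\begin{equation}\label{near}
\int w|u_{\rm near}|W\le(2+C\delta)\int w^2W\le(2+C\delta)B(\lambda,t).
\end{equation}

The term $u_{\rm mid}$ vanishes if $\lambda\le2$. Otherwise substitute $\mu=\delta/(2\sqrt s)\in[1,\lambda/2]$. Since $\mu\sqrt s\le1/2$ and $s\le1/4$,
\[
e^{-|X-X'|^2/8s}\le \frac{Ce^{\mu(y'-y)}}{\cosh\delta(x'-x)} .
\]
It follows that $|u_{\rm mid}|\le C\delta^{-2}\int_1^{\lambda/2}\mu e^{-\mu y}I(\mu,t)\,d\mu$. We also have $B(\mu,t)B(\lambda-\mu,t)\le16\delta^3\mu^{-4}B(\lambda,t)$. Hence
\begin{equation}\label{mid}
\int w|u_{\rm mid}|W\le C\delta^{-2}\int_1^{\lambda/2}\mu\,I(\mu,t)I(\lambda-\mu,t)\,d\mu\le C\delta B(\lambda,t).
\end{equation}

Now $|\nabla W|\le(1+\delta)\lambda W$ and $\nu\Delta W\le2\delta\lambda W$. By \eqref{near} and \eqref{mid}, with a suitable $C_1\ge3$,
\[
\frac d{dt}\int wW=\int w\,(u\cdot\nabla W+\nu\Delta W)\le\lambda(2+2U+C_1\delta)B=\partial_tB .
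\]
Thus $I(\lambda,t)-B(\lambda,t)\le I(\lambda,0)-B(\lambda,0)<0$, as claimed.

\textbf{Step 2: pointwise bound.} Let $\gamma=\lambda_*/6\ge2$. By Duhamel's formula,
\[
w(t)\le G_{\nu t}*w(0)+\int_0^t|\nabla G_{\nu s}|*(|u|w)(t-s)\,ds .
\]
The first term is at most $e^{-\gamma(y-y_0)+\nu\gamma^2t}\le e^{-\gamma(y-Y(t))}$.

To estimate the second term at $X$, take $W$ with $\lambda=\lambda_*$ and $x_0=x$. Then
\[
w(X')\le (wW)^{1/6}(X')\,e^{-\gamma y}e^{(\gamma+1)|X-X'|}.
\]
The Calder\'on--Zygmund inequality and the Gaussian decay of the kernel of $u-u_{\rm far}$ give $\|ue^{-|\cdot-X|}\|_6\le C(1+U)$. Moreover,
\[
\big\|\,|\nabla G_{\nu s}|\,e^{2\gamma|\cdot|}\big\|_{3/2}\le C(\nu s)^{-5/6}e^{16\nu\gamma^2s}\le C(\nu s)^{-5/6}e^{3\delta\gamma s}.
\]
Since $\dot Y\ge1+3\delta$, H\"older's inequality and Step 1 bound the second term by
\[
C(1+U)e^{-\gamma(y-Y(t))}\lambda_*^{-2/3}\int_0^\infty(\nu s)^{-5/6}e^{-\gamma s}ds\le C\delta^{-5/6}(1+U)e^{-\gamma(y-Y(t))}.\qedhere
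\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A) Fix a time $t$ and take $y_0+t+12\nu$ as the unit of length and time. Then $y_0,t\le1$ and $\nu\le1/12$. Let $\delta=1$.

Suppose that $|u_{\rm far}|\le U$ on $[0,T]$, where $T\le1$. Proposition~\ref{prop:mom} and its mirror image give $\sup_x\int|c-\sign y|\,dy\le C(1+U)$. Since $\mathcal D$ annihilates functions of $y$,
\[
|u_{\rm far}|\le C\int_{1/4}^\infty\min\{s^{-1},(1+U)s^{-3/2}\}\,ds\le C\log(2+U).
\]
For a large absolute constant $U$, this is less than $U$, also at time zero. By continuity, $|u_{\rm far}|\le U$ on $[0,1]$. We apply Proposition~\ref{prop:mom} and scale back.

B) Take $12(L+\nu)/\delta^2$ as the unit, so that $L\le\delta^2$ and $\nu\le\delta/12$. The function $w-\bar w$ is the $x$-derivative of a function bounded by $L$. Hence $|\mathcal DG_s*w|\le CLs^{-3/2}$ and $|u_{\rm far}|\le C\delta$. Proposition~\ref{prop:mom} applies with $\dot Y\le2+C\delta$. We choose $\delta$ small and scale back.
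\end{proof}

\subsection{Two counter-propagating fingers. Approximate solution}

In this subsection and the next, $t\in[t_0,Mt_0]$. Constants may depend on $\theta$ and $M$, but not on $t_0$. The letter $P$ denotes a bound of the form $Ct_0^C$. We put
\[
V_-=2(1-\theta),\qquad V_+=-2\theta,\qquad\kappa=\tfrac18\min(\theta,1-\theta),\qquad\varrho=e^{-(1+4\kappa)t}.
\]

\subsubsection{The velocity of an interface}

Let $\Gamma$ be a curve $z(s)$ in $\mathbb C/2\pi\mathbb Z$, parametrized by arclength, which separates the regions $\Omega_\pm=\{c=\pm1\}$. Its tangent is $\tau=e^{i\phi}$, and the normal $n=i\tau$ points into the upper region $\Omega_+$. Thus $n^y=\tau^x=\cos\phi$ and $n^x=-\tau^y$. Define
\[
\Ca f=\frac1{2\pi}\,{\rm p.v.}\!\int_\Gamma f(z')\cot\frac{z-z'}2\,dz',\qquad\partial_z=e^{-i\phi}\partial_s,\qquad S=e^{-2i\phi}.
\]
The operator $\Ca$ is the mean of the two boundary values of a holomorphic Cauchy integral, so it commutes with $\partial_z$. The vorticity is the measure $2\,dy=i(S-1)\,dz$ on $\Gamma$. Hence the one-sided velocities $u_\pm$ and their mean $U$ satisfy
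\begin{equation}\label{br}
U^x-iU^y=\tfrac12\Ca(S-1),\qquad u_+-u_-=-2\tau^y\tau .
\end{equation}

All our curves have length $\ell=O(t_0)$, uniformly bounded derivatives of $\phi$ up to order four, and a tubular neighbourhood of fixed width. Let $\mathcal H$ be the Hilbert transform in $s\in\R/\ell\mathbb Z$. Taylor's formula near the diagonal shows that
\begin{equation}\label{kernel}
\Ca-\mathcal H\ \text{ has a kernel that is uniformly bounded in }C^2 .
\end{equation}

\subsubsection{Gluing}

Put $E_1=e^{y/V_--t}$ and $E_2=e^{y/V_+-t}$. The rising Saffman--Taylor finger \cite{ST} is bounded by the curve
\[
\Gamma_1:\quad|x|=\pi\theta-2\theta\arcsin E_1 .
\]
Its exterior is the image of the upper half-plane under the conformal map
\[
z=\zeta+iV_-\Big(t+\log\frac{1+e^{i\zeta}}2\Big).
\]
The harmonic function $q_1=-2\theta\Im\zeta$ satisfies $-\nabla q_1=2n^yn$ on $\Gamma_1$, because $x=\theta\zeta$ there. Near $\zeta=\pi$, the difference $\zeta-\pi$ is a holomorphic function of $e^{-iz/V_--t}$ that vanishes at zero. Hence all derivatives of $q_1$ are $O(E_1)$. The finger moves with velocity $(0,V_-)$. The velocity outside it is $(0,V_+)-\nabla q_1$, which tends to zero as $y\to+\infty$.

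Symmetrically, the falling finger $\Gamma_2$ is given by $x=\pi\theta+2(1-\theta)\arcsin E_2$ for $0\le x\le\pi$. It moves with velocity $(0,V_+)$, and the velocity outside it is $(0,V_-)-\nabla q_2$. Here $\nabla q_2=2n^yn$ on $\Gamma_2$, and all derivatives of $q_2$ are $O(E_2)$.

Let $\varphi_0=(1+\varphi)/2$. Define $\Gamma^a(t)$ as the even curve given, for $V_+t\le y\le V_-t$, by
\[
|x|=\pi\theta-2\theta\,\varphi_0(y+\theta t)\arcsin E_1+2(1-\theta)\,\varphi_0((1-\theta)t-y)\arcsin E_2 .
\]
Both variable terms are nonincreasing in $y$. Also $E_1\ge e^{-t}$ for $y\ge0$, and $E_2\ge e^{-t}$ for $y\le0$. Hence $\Gamma^a$ is a graph over the $x$-axis, and
\begin{equation}\label{graph}
n^y\ge e^{-t}/C .
\end{equation}
Within distance $R$ of the two tips we have $n^y\ge1/C_R$. At larger distances, $n^y$ and the derivatives of $\phi$ are $O(e^{-R/2})$.

Let $v_n$ be the normal velocity of $\Gamma^a(t)$. Let $c^a,\psi^a,u^a$ be the concentration, stream function and Darcy velocity determined by this curve.

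\begin{lemma}\label{lem:app}
On $\Gamma^a$,
\begin{gather*}
|v_n-u^a\cdot n|+|u^a_\pm\cdot\tau-V_\pm\tau^y|\le P\varrho,\\
V_+n^y-P\varrho\le v_n\le V_-n^y+P\varrho .
\end{gather*}
\end{lemma}

\begin{proof}
Let $m_i\ge0$ be the value of $n^y$ on $\Gamma_i$ at the same height, so that $m_i=O(E_i)$. We claim that on $\Gamma^a$, up to errors $O(\varrho)$ in $C^1$,
\begin{equation}\label{add}
-\nabla q_1=2m_1n,\quad\nabla q_2=2m_2n,\quad n^y=m_1+m_2,\quad v_n=V_-m_1+V_+m_2 .
\end{equation}
For $y\ge(1-\theta)t+1$ this holds because $\Gamma^a=\Gamma_1$ and $E_2=O(\varrho)$. The region $y\le-\theta t-1$ is symmetric. In between, the deviation of $\Gamma^a$ from the line $x=\pi\theta$ is the sum of the deviations of $\Gamma_1$ and $\Gamma_2$, up to $O(\varrho)$. So the errors in \eqref{add} are $O(E_1E_2+\varrho)$. The product $E_1E_2$ is monotone in $y$ and is $O(\varrho)$ at both ends of this region. This proves \eqref{add}, and with it the bounds on $v_n$.

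By construction, $\Omega^a_+$ lies outside the rising finger and $\Omega_-^a$ lies outside the falling one. Put $\tilde u=(0,V_+)-\nabla q_1$ in $\Omega_+^a$ and $\tilde u=(0,V_-)-\nabla q_2$ in $\Omega_-^a$. By \eqref{add},
\[
\tilde u_\pm\cdot n=v_n+O(\varrho),\qquad\tilde u_\pm\cdot\tau=V_\pm\tau^y+O(\varrho).
\]
The field $u^a-\tilde u$ is irrotational and incompressible in $\Omega^a_\pm$, and it vanishes at infinity. By \eqref{br}, its jump is $O(\varrho)$ in $C^1$. Its complex conjugate is the Cauchy integral of its jump, so its boundary values are at most $P\varrho$ by \eqref{kernel}.
\end{proof}

Since $\int u^a\cdot n\,ds=0$, the area below $\Gamma^a$ changes at a rate at most $P\varrho$. We add a vertical translation, of size and speed at most $P\varrho$, which makes this area constant. Lemma~\ref{lem:app} remains valid.

\subsection{Two counter-propagating fingers. Exact solution}

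We prove Theorem~\ref{thm:muskat} in three steps.

\subsubsection*{Step 1: the continuity argument}

Parametrize $\Gamma^a$ as $z^a(t,\alpha)$, $\alpha\in\R/t_0\mathbb Z$, proportionally to the arclength from the upper tip. In the tubular neighbourhood use the coordinates
\[
X(t,\alpha,\eta)=z^a+r(t,\alpha,\eta)\,n,
\]
where $r$ vanishes at $\eta=0$ and is chosen so that the Jacobian equals $1$. The derivatives of $X$ are uniformly bounded. The field $v=X_t$ is incompressible and has zero flux through $\Gamma^a$, so $v=\nabla^\perp H$ for some function $H$.

Using (F1), solve the Muskat problem backward in time from $\Gamma(Mt_0)=\Gamma^a(Mt_0)$. Write the solution as $z=X(t,\alpha,\eta(t,\alpha))$. The kinematic condition becomes
\begin{equation}\label{eta}
\partial_t\eta=\partial_\alpha[\psi(z)-H(z)] .
\end{equation}
Thus $\eta$ has mean zero, and $\eta=\partial_\alpha\chi$ for a function $\chi$ on $\Gamma^a$. Extend $\chi$ to bounded harmonic functions $\chi_\pm$ in $\Omega^a_\pm$, and put
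\[
\mathcal E=\tfrac12\int|\nabla\chi|^2 .
\]
The trace theorem gives $\|\eta\|_{H^{-1}}\le P\sqrt{\mathcal E}$.

Choose $N\ge8$ so large that $(1+2\kappa)\frac{N-3}{N+2}>1+\kappa+\delta$, where $\delta=\frac1{2N+4}$. Suppose that on an interval $[t_1,Mt_0]$,
\begin{equation}\label{boot}
\mathcal E\le e^{-(2+4\kappa)t},\qquad\|\eta\|_{H^{N+1}}\le e^{\delta t_0}.
\end{equation}
For large $t_0$, interpolation yields
\begin{equation}\label{interp}
\|\eta\|_{H^4}\le e^{-(1+\kappa)t},\qquad\|\eta\|_{H^N}\le Pe^{-\delta t_0}.
\end{equation}
By \eqref{graph} and \eqref{interp}, the curve $\Gamma$ has $n^y\ge e^{-t}/2C$ and bounded curvature. So it is a graph, and it can be continued by (F1). In Steps 2 and 3 we strictly improve both bounds in \eqref{boot}. Then the solution exists on $[t_0,Mt_0]$, and Theorem~\ref{thm:muskat} follows from \eqref{interp} and the formula for $\Gamma^a$.

\subsubsection*{Step 2: almost monotonicity of $\mathcal E$}

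In this step $s,\tau,n$ refer to $\Gamma^a$, and $\|\eta\|$ is the $H^4$ norm. The sign $\simeq$ means equality up to $P(\|\eta\|^3+\varrho\|\eta\|)$. The maximum principle and Schauder estimates give $|\nabla\chi_\pm|+|\nabla^2\chi_\pm|\le P\|\eta\|$. Note that $\eta\,d\alpha=\chi_s\,ds$, and that the normal displacement is $r=\chi_s+O(\eta^2)$.

Put $\beta_\pm=\partial_n\chi_\pm$, and let $\dot\chi$ be the time derivative at fixed $\alpha$. On $\Gamma^a$ we have $\partial_t\chi_\pm=\dot\chi-(v\cdot\tau)\chi_s-v_n\beta_\pm$. Differentiating the integrals over the moving domains, we get
\[
\dot{\mathcal E}=\int_{\Gamma^a}(\beta_--\beta_+)\big(\dot\chi-(v\cdot\tau)\chi_s\big)-\tfrac12v_n(\beta_-^2-\beta_+^2)\,ds .
\]
By \eqref{eta}, $\dot\chi=\psi(z)-H(z)$ up to a constant. Constants do not contribute, since $\int\beta_\pm\,ds=0$. Moreover, $H(z)=H(z^a)-(v\cdot\tau)\chi_s+O(\eta^2)$. By Lemma~\ref{lem:app}, $H-\psi^a$ is constant on $\Gamma^a$ up to $P\varrho$. Hence we may replace $\dot\chi-(v\cdot\tau)\chi_s$ by
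\begin{equation}\label{two}
(\psi-\psi^a)(z^a)+\big[\psi(z)-\psi(z^a)\big].
\end{equation}

Let $\sigma=\sign\eta$. The segment from $z^a$ to $z$ lies in $\Omega^a_\sigma\cap\Omega_{-\sigma}$, where $c-c^a=-2\sigma$. For the first term of \eqref{two}, Green's formula and Darcy's law give
\begin{align*}
\int_{\Gamma^a}(\beta_--\beta_+)(\psi-\psi^a)\,ds&=\int\nabla\chi\cdot\nabla(\psi-\psi^a)=-\int(c-c^a)\chi_x\\
&\simeq2\int_{\Gamma^a}\chi_s(n^y\chi_s+n^x\beta_\sigma)\,ds .
\end{align*}

For the second term, write \eqref{br} in the variable $\alpha$. After the Hilbert kernel is subtracted, its kernel depends in a Lipschitz way on $z\in C^2$. So $|u_\pm(z)-u^a_\pm(z^a)|\le P\|\eta\|$. Also $|\nabla u|\le P$ in each phase, by \eqref{br} and the maximum principle. Since $\partial_n\psi=-u\cdot\tau$, Lemma~\ref{lem:app} gives
\[
\psi(z)-\psi(z^a)=V_{-\sigma}n^x\chi_s+O\big(P\|\eta\|(\|\eta\|+\varrho)\big).
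\]
For either sign $\sigma$ we have $2\beta_\sigma+V_{-\sigma}(\beta_--\beta_+)=V_-\beta_--V_+\beta_+$, because $V_--V_+=2$. Therefore
\[
\dot{\mathcal E}\simeq\int_{\Gamma^a}2n^y\chi_s^2+n^x\chi_s(V_-\beta_--V_+\beta_+)-\tfrac12v_n(\beta_-^2-\beta_+^2)\,ds .
\]

The field $\chi_y\nabla\chi-\frac12(0,|\nabla\chi|^2)$ is divergence free in $\Omega^a_\pm$ and decays at infinity. This gives the Rellich identities
\[
\int_{\Gamma^a} n^x\chi_s\beta_\pm\,ds=\tfrac12\int_{\Gamma^a} n^y(\beta_\pm^2-\chi_s^2)\,ds .
\]
Substituting them, we arrive at
\begin{equation}\label{mono}
\dot{\mathcal E}\simeq\int_{\Gamma^a}n^y\chi_s^2+\tfrac12(V_-n^y-v_n)\beta_-^2+\tfrac12(v_n-V_+n^y)\beta_+^2\,ds .
\end{equation}
By Lemma~\ref{lem:app}, all three coefficients are at least $-P\varrho$. With \eqref{interp} we obtain $\dot{\mathcal E}\ge-Pe^{-(2+5\kappa)t}$. Since $\mathcal E(Mt_0)=0$, it follows that $\mathcal E\le Pe^{-(2+5\kappa)t}$. This improves the first bound in \eqref{boot}.

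\subsubsection*{Step 3: slow growth of the highest derivative}

Now $s$ and $\phi$ refer to $\Gamma$. We estimate the tangent angle, as in \cite{A}. By \eqref{interp}, the derivatives of $\phi$ up to order $N-2$ are uniformly close to those for $\Gamma^a$, and $\|\partial_s^{N-1}\phi\|_2\le P$. Put
\[
\xi=\partial_s^N\phi,\qquad S_k=\partial_z^kS,\qquad A=\tfrac12e^{2i\phi}\Ca S_1 .
\]
Let $D_t$ be the derivative along the mean velocity $U$. By \eqref{br}, $\partial_z(U^x+iU^y)$ is the complex conjugate of $A$. Hence $D_t\phi=-\Im A$ and $D_t\,ds=\Re A\,ds$, and so
\[
D_t\xi=-\Im\partial_s^NA-\sum_{j=0}^{N-1}\binom N{j+1}\Re(\partial_s^jA)\,\partial_s^{N-j}\phi .
\]
We expand this using $\partial_s\Ca S_k=e^{i\phi}\Ca S_{k+1}$. The result is the real part of a sum of terms $p\,\Ca q$. Here $p$ and $q$ are monomials in $e^{\pm i\phi}$ and derivatives of $\phi$, with $N+1$ derivatives in total, and $q$ is a monomial of some $S_k$ with $k\ge1$. There are four kinds of terms.
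\begin{enumerate}
\item The only term with $\xi_s$ is $e^{i(N+2)\phi}\Ca(e^{-i(N+3)\phi}\xi_s)$. The commutator of $\mathcal H$ with $e^{i(N+3)\phi}$ has a $C^2$ kernel. By \eqref{kernel} and two integrations by parts, the real part of the term is $\cos\phi\,\Lambda\xi$, where $\Lambda=\mathcal H\partial_s$, up to an error at most $P$ in $L^2$.
\item If $p$ contains $\xi$, then $q=S_1$, and the term is at most $C|A||\xi|$.
\item If $q$ contains $\xi$, then the only other derivative is $\phi_s$. We replace $\Ca$ by $\mathcal H$ as above. The product of the term with $\xi$ has integral at most $C\|\xi\|_2\|\phi_s\xi\|_2+P\|\xi\|_2$.
\item All other terms are at most $P$ in $L^2$. Indeed, either $p$ is bounded and $\|q\|_2\le P$, or $p$ contains $\partial_s^{N-1}\phi$ and $\|q\|_{H^1}\le P$.
\end{enumerate}
Recall the pointwise identity \cite{CC}
\[
2\xi\Lambda\xi=\Lambda(\xi^2)+Q,\qquad Q(s)=\frac{\pi}{\ell^2}\int\frac{(\xi(s)-\xi(s'))^2}{\sin^2(\pi(s-s')/\ell)}\,ds' .
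\]
With $\eps=\delta/M$, we obtain
\begin{equation}\label{high}
\frac d{dt}\|\xi\|_2^2\ge\int Q\cos\phi\,ds-C\int b\,\xi^2ds-\frac\eps2\|\xi\|_2^2-P,
\end{equation}
where $b=|A|+|\Lambda\cos\phi|+\phi_s^2$.

The function $b$ is uniformly bounded. It is arbitrarily small at distances greater than $R$ from the tips, if $R$ and $t_0$ are large. For the last two summands this follows from the shape of $\Gamma^a$ and the decay of the kernel of $\Lambda$. For $A$, write $S_1=\partial_z(2e^{-i\phi}\cos\phi)$ and split $2e^{-i\phi}\cos\phi$ by a unit cutoff around the given point. The near part is bounded by the local $C^2$ norm of this function. After an integration by parts, the far part has the kernel $\sin^{-2}\frac{z-z'}2=O(e^{-|y-y'|})$.

Fix $R$ such that $Cb\le\eps/2$ outside the $R$-neighbourhood of the tips. We have $\cos\phi>0$ everywhere, and $\cos\phi\ge1/C_R$ inside this neighbourhood. Let $\xi_\omega$ be the average of $\xi$ over $[s-\omega,s+\omega]$. Then
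\[
\xi^2\le\pi\omega Q+2\xi_\omega^2,\qquad\|\xi_\omega\|_2\le\omega^{-1}\|\partial_s^{N-1}\phi\|_2 .
\]
For a small fixed $\omega$, the first term of \eqref{high} therefore absorbs the contribution of the tips, up to $P$. So $\frac d{dt}\|\xi\|_2^2\ge-\eps\|\xi\|_2^2-P$. Integrating backward from $Mt_0$ gives $\|\xi\|_2^2\le Pe^{\delta t_0}$.

Finally, $\eta_\alpha$ and $ds/d\alpha$ are smooth functions of $(\alpha,\eta,\phi)$. Together with \eqref{interp}, this gives $\|\eta\|_{H^{N+1}}\le P(1+\|\xi\|_2)\le Pe^{\delta t_0/2}$. The second bound in \eqref{boot} is improved, and Theorem~\ref{thm:muskat} is proved.\qed

\subsection{Smoothing of the interface}

We prove Theorem~\ref{thm:smooth}. After reversing time, the sharp solution is $c^0=-\sign(y-F)$. Let $c$ be the smooth solution given by (F2) with
\[
c(0)=\sigma(y-F(0,x)),\qquad\sigma(r)=-\varphi(r/\eps).
\]
We show that, for small $\eps$, it exists on $[0,T]$ and that its transition layer shrinks to the graph of $F$.

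\subsubsection*{Step 1: level set coordinates}

Let $r$ be the transported label with initial value $y-F(0,x)$, so that $c=\sigma(r)$. For the sharp solution, the flow is a smooth diffeomorphism of each closed phase, and the interface is a graph. Hence there is $r_0>0$ such that, on $[0,T]$, its level sets with $|r|\le r_0$ are graphs $y=f^0(t,x,r)$, with bounded $x$-derivatives of all orders.

For the smooth solution, with $\eps<r_0/2$, write the level sets as $y=f(t,x,r)$ on the periodic strip $\Sigma=\{|r|\le r_0\}$. Below, $\nabla=(\partial_x,\partial_r)$ and norms are taken on $\Sigma$. Put
\[
\Psi=\psi(t,x,f),\qquad Q=-\partial_x[p(t,x,f)],\qquad m=u^y+\sigma .
\]
Then $f_t=\Psi_x$, $u^x=-\Psi_r/f_r$ and $u^y=\Psi_x+f_xu^x$. Darcy's law gives $Q=u^x+f_xm$ and $-\partial_r[p(t,x,f)]=mf_r$. Consequently,
\begin{gather}
m=\frac{\sigma+\Psi_x+f_xQ}{1+f_x^2},\qquad u^x=Q-f_xm,\qquad\partial_tf_r+\partial_x(u^xf_r)=0,\label{alg}\\
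\dv\mathcal F=0,\qquad\mathcal F=(mf_r,-Q)=A\nabla\Psi+\sigma\,(f_r,-f_x),\label{div}
\end{gather}
where
\[
A=\begin{pmatrix}f_r&-f_x\\-f_x&(1+f_x^2)/f_r\end{pmatrix}
\]
is positive definite. Regard $\mathcal F$ as a function of $Z=(\nabla f,\nabla\Psi)$ and $\sigma$. Direct differentiation shows that the matrix $B=\partial\mathcal F/\partial(\nabla f)$ satisfies
\begin{equation}\label{skew}
B_{12}-B_{21}=2m .
\end{equation}

Let $\mathcal K=\|1/f_r\|_\infty+\sum_{j\le3}\|\partial_x^j\nabla f\|_\infty$. Its initial value does not depend on $\eps$. For a constant $K_0>\mathcal K(0)$, let $T_\eps\le T$ be the maximal time until which the solution exists, the level sets are graphs, and $\mathcal K<K_0$. As long as $\mathcal K$ is bounded, so is the gradient of $c$. By (F2), either $T_\eps=T$ or $\mathcal K(T_\eps)=K_0$.

\subsubsection*{Step 2: estimates uniform in $\eps$}

Let $K$ denote constants that depend on $F,T,K_0$ and the number of derivatives, but not on $\eps$. We use only that $|\sigma|\le1$ and $\sigma'\le0$.

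The velocity is bounded in $L^2$ and is harmonic within distance $1/K$ of the curves $r=\pm r_0$. Along these material curves, the derivatives of the label solve linear ordinary differential equations with bounded coefficients. Thus all derivatives of $f$ and $\Psi$ are bounded by $K$ on $\partial\Sigma$, and so are all boundary terms below.

Equation \eqref{div} is linear and elliptic in $\Psi$. Applying $\partial_x^j$ and testing with $\partial_x^j\Psi$ gives $\|\partial_x^j\nabla\Psi\|_2\le K$ for $j\le3$. We apply the inequality
\begin{equation}\label{emb}
\|g\|_\infty\le C(\|g\|_2+\|\nabla g\|_2+\|g_{xr}\|_2)
\end{equation}
to $\Psi_x,\Psi_{xx},Q,Q_x$, using $Q_r=\partial_x(mf_r)$. Together with \eqref{alg}, this gives
\begin{equation}\label{rt}
|Z|+|Z_x|\le K,\qquad m_r\le\frac{\sigma'}{1+f_x^2}+K\le K .
\end{equation}

For $j\ge2$ we have $\partial_x^j\mathcal F=A\nabla\partial_x^j\Psi+B\nabla\partial_x^jf+R_j$, where each term of $R_j$ contains at least two differentiated factors of $Z$. The Gagliardo--Nirenberg inequality in $x$, applied to $Z_x$ for each $r$, gives $\|R_j\|_2\le K\|\partial_x^{j-1}Z\|_2$. Testing with $\partial_x^j\Psi$ and using induction on $j$, we find
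\begin{equation}\label{ell}
\|\partial_x^jZ\|_2\le K(1+\|\nabla\partial_x^jf\|_2).
\end{equation}

Now let $g=\partial_x^jf$, so that $\partial_x^{j+1}\Psi=g_t$. Applying $\partial_x^{j+1}$ to \eqref{div} gives
\[
\dv(A\nabla g_t+B\nabla g_x+R_{j+1})=0 .
\]
We test this equation with $g$. By \eqref{rt}, the matrices $A_t$ and $B_x$ are bounded. So the symmetric part of $B$ contributes at most $K\|\nabla g\|_2^2$, after an integration by parts in $x$. By \eqref{skew}, the antisymmetric part contributes, up to boundary terms,
\[
-\int m(g_{xr}g_x-g_{xx}g_r)=\int m_rg_x^2-m_xg_xg_r\le K\|\nabla g\|_2^2 .
\]
Here the one-sided bound in \eqref{rt} is essential. With \eqref{ell} we obtain
\[
\frac d{dt}\int A\nabla g\cdot\nabla g\le K(1+\|\nabla g\|_2^2).
\]
By Gronwall's inequality, \eqref{ell} and \eqref{emb}, all $x$-derivatives of $f,\Psi_x,Q$ are bounded on $[0,T_\eps]$, uniformly in $\eps$.

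\subsubsection*{Step 3: passage to the limit}

The functions $f$ are uniformly Lipschitz in $(t,x,r)$. Along a subsequence, $T_\eps$ converges and $f$ converges uniformly, with all its $x$-derivatives, to some $f^*$. Then $c\to-\sign(y-f^*(t,x,0))$ in $L^4$, uniformly in time. Hence $u$ and the pressure gradient converge in $L^4$. So $\psi$ and $p$ converge locally uniformly, up to additive constants.

Therefore $f^*(\cdot,\cdot,0)$ is a smooth evolution of the stable interface, and it equals $F$ by (F1). The other graphs $f^*(\cdot,\cdot,r)$ are transported by the velocity of $c^0$, so $f^*=f^0$. By interpolation, $\Psi_x$ and $Q$ converge, with all their $x$-derivatives, to the corresponding quantities for $c^0$.

Thus, for small $\eps$, the $x$-derivatives of $f_x,\Psi_x,Q$ up to order four are bounded on $[0,T_\eps]$ by a constant \emph{independent of $K_0$}. By \eqref{alg}, the same is true for $u^x$. The last equation of \eqref{alg}, with $f_r(0)=1$, then gives $\mathcal K\le K_*$ with $K_*$ independent of $K_0$. The choice $K_0=K_*+1$ yields $T_\eps=T$. The transition layer lies between the graphs $f(\cdot,\cdot,\pm\eps)$, which converge uniformly to $F$. Reversing time again proves Theorem~\ref{thm:smooth}.\qed

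\subsection{Existence of propagating terrace}

Let $\|\cdot\|_\omega$ be the norm of $L^2(\R^2,\omega\,dX)$, where $\omega=(1+|X|^2)^{-3/4}$. This weight is integrable on horizontal strips. It belongs to the Muckenhoupt class $A_2$, so Calder\'on--Zygmund operators are bounded in this norm \cite[Chapter V]{St}. The truncations of \eqref{heat} are such operators with uniform constants, and \eqref{heat} does not involve the period.

\begin{lemma}\label{lem:visc}
Let $c^0$ be a solution given by Theorem~\ref{thm:smooth}. Let $c$ solve \eqref{ipm} with $\nu\in(0,1]$, with any period, and with data in some $\mathcal A(y_0)$. Then, on $[0,T]$,
\[
\|c-c^0\|_\omega\le C\big(\|c(0)-c^0(0)\|_\omega+\nu\big),
\]
where $C$ depends only on $c^0$ and $T$.
\end{lemma}

\begin{proof}
Put $\rho=c-c^0$ and $u'=u-u^0$. Then $|\rho|\le2$ and $\|u'\|_\omega\le C\|\rho\|_\omega$. The energy identity gives
\[
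\frac d{dt}\|\rho\|_\omega^2\le\int\rho^2\big((u^0+u')\cdot\nabla\omega+\nu\Delta\omega\big)+2\int\rho\,(\nu\Delta c^0-u'\cdot\nabla c^0)\,\omega .
\]
Since $|\nabla\omega|+|\Delta\omega|\le C\omega$, the right side is at most $C(\|\rho\|_\omega^2+\nu^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ipm}]
A) Let $\eps_1=\eps/20$ and $M=1+T/\eps_1$. For a large integer $k$, put $l=L/(2\pi k)$ and $t_0=\eps_1/l$. With $F$ from Theorem~\ref{thm:muskat}, the function $lF(t_0+t/l,x/l)$ is an $L$-periodic Muskat solution on $[0,T]$. Its extreme values are within $l$ of $V_\mp(t+\eps_1)$. Its averaged concentration is within $C_\theta l$ of $\Theta_\theta\big(\frac y{2(t+\eps_1)}\big)$ in $L^1(\R)$.

Fix $k$ large, and apply Theorem~\ref{thm:smooth} with $d$ small. We obtain a smooth inviscid solution $c^0$, with $c^0(0)\in\mathcal A(\eps)$, which satisfies the integral bound with $\eps/2$. At each time, $c^0=-1$ on a disc above the height $V_-t$, and $c^0=1$ on a disc below the height $V_+t$. The radii of the discs can be taken independent of $t$.

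Take $c_0=c^0(0)$. By Lemma~\ref{lem:visc}, $c\to c^0$ in $L^2_{\rm loc}$ as $\nu\to0$, uniformly on $[0,T]$. This gives the bounds on $y_\pm$. Theorem~\ref{thm:upper} controls the tails in $y$, so the integral bound follows as well.

B) Let $c'$ and $c''$ be the inviscid solutions from part A with period $1$, for $\theta=\eps/4$ and $\theta=1-\eps/4$. Define $L$-periodic data by
\[
c_0=\begin{cases}c'(0,x,y),&|x|<L/4,\\ c''(0,x-L/2,y),&|x-L/2|<L/4.\end{cases}
\]
By Lemma~\ref{lem:visc},
\[
\|c-c'\|_\omega+\|c(t,\cdot+L/2,\cdot)-c''\|_\omega\le C(L^{-1/4}+\nu).
\]
For large $L$ and small $\nu$, the discs from part A show that $\pm y_\pm(t)\ge2(1-\eps/4)t$.
\end{proof}

\section{Discussions and generalizations}\label{sec:disc}

\textbf{1. Typical perturbations.} By Lemma~\ref{lem:visc}, the conclusion of Theorem~\ref{thm:ipm}A holds on an $L^2$-neighbourhood of $c_0$ in $\mathcal A(\eps)$ that does not depend on small $\nu$. Still, the data are carefully prepared. Their initial layer is thin compared with $T$, but thick compared with $\nu$. We do not know whether the speed $2$ can be approached for arbitrarily large $T/\nu$ with $y_0=O(\nu)$, which is the regime of Theorem~\ref{thm:tfe}. Our results show that a proof of the observed rates must use more about the data than the smallness of $y_0/T$.

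\textbf{2. Selection by vanishing diffusion.} Letting $\eps\to0$ in Theorem~\ref{thm:ipm}A, we see that each profile $\Theta_\theta(y/2t)$ is a limit of averages $\bar c$, with $\nu\to0$ and $c_0\to\sign y$ strongly. Hence vanishing diffusion does not select a macroscopic evolution of the flat interface that is stable under such perturbations.

\textbf{3. Wide strips and viscous fingering.} For $t\ll L$, the best speed in Theorem~\ref{thm:upper}A is finite and at least $2$, but we do not know its value. Nor do we treat a mobility that depends on the concentration. There, TFE estimates \cite{MO2,B+} are used to bound the speed of fingers. Theorem~\ref{thm:ipm} suggests that they may also fail as worst-case bounds for the full Darcy law.

\end{document}
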